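# Horizon fluxes of spinning binary black holes and their imprint on the gravitational waveform through 5PN order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black hole in a binary exchanges energy and angular momentum with the orbit through its horizon. For spinning holes of comparable mass this flux is known through 4PN order, which is the accuracy used in the phase of the waveform model `IMRPhenomD_Horizon`. In this work we derive the 4.5PN and 5PN terms in closed form, for quasicircular binaries with any mass ratio and any aligned subextremal spins. We show that Lorentz invariance leaves only a few constants in the tidal amplitudes undetermined, and we fix these in the two test-body limits and from one published self-force coefficient. Nine further self-force coefficients, not used in the construction, are reproduced. We then obtain the tidal-heating corrections to the frequency-domain phase and amplitude through 5PN order, including the drift of the masses and spins. For equal masses with spins of 0.8, the new terms increase the magnitude of the horizon flux by about 18% at the end of that model's inspiral region. All results are analytical, and no recalibration to numerical relativity is attempted.

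## I. Introduction

Inspiral-merger-ringdown models join an analytical inspiral to numerical relativity (NR) data. Horizon absorption is automatically present in the NR data, but it has to be supplied to the inspiral. Mukherjee, Phukon, Datta and Bose [1] did so in `IMRPhenomD_Horizon`, using tidal-heating (TH) corrections to the phase and amplitude at 2.5PN, 3.5PN and 4PN orders.

For a test mass, the horizon flux is known to high post-Newtonian (PN) order [2,3], and the spin of the small body has been included [4]. For comparable masses, Alvi [5] found the leading term, and Taylor and Poisson [6] found the first correction for nonspinning holes. Chatziioannou, Poisson and Yunes [7] treated Kerr holes at 4PN order. Saketh, Steinhoff, Vines and Buonanno [8] obtained a 4PN flux with the correct test-mass limit, by recognizing that spin mixes quadrupolar and octupolar tides. The drift of the masses and spins was included in the phase in Refs. [8,9].

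Later work has treated noncircular orbits [10], general bodies at relative 1PN order [11], and eccentric precessing binaries at leading order [12]. To our knowledge, Ref. [8] remains the highest complete order for spinning holes of comparable mass.

In this work we go two orders further. We use the idea that polynomial dependence on the masses lets test-body and self-force data determine comparable-mass results. This idea comes from the conservative two-body problem [13,14]. The nonspinning 2PN tidal field is also known [15]. The new results are the spinning flux coefficients $T_4$ and $T_5$ of Eq. (20) and the resulting waveform corrections, Eqs. (25)–(27).

Section II fixes the notation, and Sec. III gives the orbital inputs and the response of a Kerr hole. Section IV constructs the tidal amplitudes. Section V gives the flux and the frequency-domain model. Sections VI and VII contain checks and comparisons, and Sec. VIII concludes. We set $G=c=1$.

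## II. Conventions and notation

We write $M=m_1+m_2$, $X=X_1=m_1/M$, $Y=X_2=1-X$ and $\eta=XY$. The signed spins are $S_i=m_ia_i=m_i^2\chi_i$, and

$$\alpha_i=a_i/M,\qquad \alpha_+=\alpha_1+\alpha_2,\qquad \beta=\tfrac23\alpha_1+\alpha_2 .$$

The orbital frequency is $\Omega$, and $v=(M\Omega)^{1/3}$. Formulas refer to hole 1, with $\chi=\chi_1$ and $\kappa=\sqrt{1-\chi^2}$. Those for hole 2 follow by exchanging labels. We parametrize the horizon flux as

$$\mathcal F^{\rm H}_1\equiv\Omega\frac{dS_1}{dt}=-\frac85\eta^2X^3v^{15}\,T(v),\qquad T=\sum_nT_nv^n. \tag{1}$$

Thus $T_n$ enters at $(n+5)/2$ PN order relative to the quadrupole luminosity.

We use the standard worldline description [8,16]. Each hole is a particle with Kerr multipoles and the covariant spin condition. Its response to the regularized Weyl tensor is fixed by matching to a perturbed Kerr solution.

Let $(n,\lambda,\ell)$ be the radial, tangential and normal unit vectors in the frame of hole 1. Let $Q_{ab}=\mathcal E_{ab}+i\mathcal B_{ab}$ be the self-dual part of the Weyl tensor that contains $\psi_0$. Its azimuthal components $q_m$ are normalized so that $q_2=(\mathcal E_{\lambda\lambda}-\mathcal E_{nn})/3$ and $q_1=|\mathcal B_{n\ell}|/3$ on the worldline.

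In the local inertial frame $q_m$ has frequency $\omega=m\Omega_{\rm loc}$, where $\Omega_{\rm loc}=\Omega[1-\eta v^2+O(v^3)]$ [6]. Both $m_1^2Q_{ab}$ and $(m_1\omega)^2$ are $O(v^6)$. Linear response to first order in $\omega$ therefore determines $T$ through $v^5$.

## III. Inputs

### A. Point-particle dynamics

The separation in harmonic coordinates is [17]

$$\frac Mr=v^2\Big[1+\big(1-\tfrac\eta3\big)v^2+gv^3+\big(1-\tfrac{65}{12}\eta-\tfrac12\alpha_+^2\big)v^4+\big(2g+\tfrac89\eta\textstyle\sum_iX_i\alpha_i\big)v^5\Big], \tag{2}$$

where $g=\sum_i\alpha_i(1-X_i/3)$.

Let $E$ be the total energy and $L$ the orbital angular momentum. The free energy $F=E-\Omega L$ obeys the first law [18]

$$dF=-L\,d\Omega+\sum_i(z_i\,dm_i+\Omega_i\,dS_i).$$

The known binding energy [17], with $E=F-\Omega\,\partial_\Omega F$, gives

$$\begin{aligned}\frac{F-M}{M\eta}={}&-\tfrac32v^2-\tfrac{9+\eta}8v^4+\tfrac12\sum_i(3+X_i)\alpha_iv^5-\tfrac12\big(\tfrac{27}8-\tfrac{19}8\eta+\tfrac{\eta^2}{24}+\alpha_+^2\big)v^6\\&+\tfrac38\sum_i\big[3+5X_i-\eta\big(\tfrac{10}3+\tfrac{X_i}9\big)\big]\alpha_iv^7\\&+\Big[\sum_i\big(\tfrac34-\tfrac54X_i-\tfrac7{12}X_i^2\big)\alpha_i^2-\big(\tfrac12+\tfrac\eta6\big)\alpha_1\alpha_2\Big]v^8 .\end{aligned}\tag{3}$$

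The nonspinning $v^8$ term is not needed. Up to a quadrupole term of order $v^6$, the rate of the proper time $t_1$ of hole 1 is $dt_1/dt=z_1=\partial F/\partial m_1$:

$$\begin{aligned}z_1={}&1-\big(\tfrac32-2X+\tfrac12X^2\big)v^2-\big(\tfrac98-\tfrac12X-\tfrac{13}{12}X^2+\tfrac23X^3-\tfrac5{24}X^4\big)v^4\\&+Y\big[-\tfrac23X^2\alpha_1+\big(2-\tfrac53X+\tfrac23X^2\big)\alpha_2\big]v^5 .\end{aligned}\tag{4}$$

### B. Response of a Kerr black hole

In the Teukolsky equation we use the Boyer–Lindquist radius $r_B$ and define

$$a=a_1,\quad k=m_1\kappa,\quad\rho=r_B-m_1,\quad\Delta=\rho^2-k^2,\quad\epsilon=2m_1\omega,\quad\tau=\frac{\epsilon-m\chi}{\kappa}.$$

For spin weight $s$, the radial function $y=\Delta^{(s+1)/2}R$ obeys $y''+Uy=0$, with

$$U=U_0+\frac{2s\omega}\Delta\Big[i\rho+\frac{sam}{l(l+1)}\Big]+O(\omega^2),$$

$$U_0=-\frac{l(l+1)}\Delta+\frac{2k\tau(\epsilon-is)\rho+k^2[1+\tau^2+(\epsilon-is)^2]}{\Delta^2}.\tag{5}$$

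The equation with potential $U_0$ is hypergeometric. An infinitesimal map $\rho\to\rho+b\Delta$ changes $U_0$ by $b(\Delta^2U_0)'/\Delta$. For $b=-is\omega/[l(l+1)]$ this is exactly the extra term in $U$. Hence, to first order in $\omega$,

$$y(\rho)=\Big(\frac{d\tilde\rho}{d\rho}\Big)^{-1/2}y_0(\tilde\rho),\qquad\tilde\rho=\rho-\frac{is\omega\Delta}{l(l+1)},\tag{6}$$

where $y_0$ solves the hypergeometric equation.

Take $s=2$, and set $w=\tau+\epsilon$ and $x=(\rho-k)/2k$. The ingoing solution is

$$\Delta^{-3/2}y_0\propto x^{-2-iw/2}(1+x)^{i(\epsilon-\tau)/2}\,{}_2F_1(l+1-i\tau,-l-i\tau;-1-iw;-x).$$

We normalize it by $y_0\to A_{lm}\rho^{l+1}$ at large $\rho$, with spheroidal harmonics of unit norm on the sphere. At the horizon $|R|\to|\mathcal Y|\Delta^{-2}$. The hypergeometric connection formula gives

$$|\mathcal Y|=(2k)^{l+2}\frac{(l-2)!}{(2l)!}\left|\frac{\Gamma(l+1-i\tau)}{\Gamma(-1-iw)}\right||\hat A_{lm}|,\qquad\hat A_{lm}=\Big[1+\frac{2am\omega}{l(l+1)}\Big]A_{lm}.$$

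The bracket is the modulus of the factor $(1+2bk)^{-1-iw/2}$ that Eq. (6) produces at the horizon.

Each mode exerts a torque $m|\mathcal Y|^2/[64\pi k^3w(1+w^2)]$ [19]. Therefore

$$\frac{dS_1}{dt_1}=\sum_{lm}\frac{4^{l-1}m\,m_1^{2l+1}}\pi\Big[\frac{(l-2)!}{(2l)!}\Big]^2\mathcal R_{lm}|\hat A_{lm}|^2,\qquad\mathcal R_{lm}=\frac{\kappa^{2l+1}}\pi|\Gamma(l+1+i\tau)|^2\sinh\pi w.\tag{7}$$

This gamma-function structure is familiar from Ref. [20]. At $\omega=0$ it reduces to $\mathcal R_{lm}=-m\chi\prod_{j=1}^l(j^2\kappa^2+m^2\chi^2)$. To first order in $\omega$,

$$\mathcal R_{22}=-8(P_2-m_1\Omega_{\rm loc}N_2),\qquad \mathcal R_{21}=-4(P_1-m_1\Omega_{\rm loc}N_1),$$

where

$$\begin{aligned}P_2&=\chi(1+3\chi^2),&N_2&=8P_2B_2+2(1+\kappa)(1+13\chi^2+6\chi^4),\\P_1&=\chi\big(1-\tfrac34\chi^2\big),&N_1&=4P_1B_1+\tfrac12(1+\kappa)(4+7\chi^2-6\chi^4).\end{aligned}\tag{8}$$

Here $B_m={\rm Im}\,\psi(3+im\chi/\kappa)$, with $\psi$ the digamma function.

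### C. Correspondence between mode amplitudes and tidal fields

The large-radius coefficients of the growing solution are polynomial in $m_1$ and in the spin vector $a\ell^c$. So $A_{2m}$ is a derivative expansion of $Q_{ab}$, with one derivative for each power of $m_1$ or $a$.

By the Bianchi identities, spatial derivatives not contracted with the spin reduce to time derivatives. Each power of $m_1$ therefore brings a time derivative. The only such term at our order is $m_1\dot Q_{ab}$. Parity makes its coefficient real, so it changes only the phase. Up to a phase, rotational covariance then leaves

$$A_{2m}\propto(1+n_0ma\omega)(1+n_1aD+n_2a^2D^2)\,q_m,\qquad D=i\ell^c\nabla_c .$$

The numbers $n_j$ are independent of $m$ and $m_1$. We find them at $m_1=0$ and $m=-2$, on the positive $z$ axis. There $\psi_0$ is proportional to $q_{-2}\,(z-ia)/(z+ia)$.

A static mode has an axial profile $q_{-2}$ that obeys

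$$(z^2+a^2)q''+(6z+4ia)q'=(l-2)(l+3)q .$$

The $l=3$ and $l=4$ solutions are $z+2ia/3$ and $z^2+iaz-a^2/7$. Both must give $A_{2,-2}=0$ when the expansion is evaluated at $z=0$. Hence $n_1=-2/3$ and $n_2=11/42$.

For $l=2$, Eq. (6) gives the profile $1+\frac23a\omega-\frac23i\omega z$. The spheroidal harmonic at the pole contributes a factor $1-\frac29a\omega$. The operator $1-\frac23aD$ maps their product to 1 at $z=0$, so $n_0=0$.

We accordingly define

$$Z_m=\big(1+\tfrac13ma_1\omega\big)\big(1-\tfrac23a_1D+\tfrac{11}{42}a_1^2D^2\big)q_m.\tag{9}$$

The $D$ term contains the octupole mixing of Ref. [8]. The $D^2$ term is a hexadecapole mixing that first matters at 4.5PN order.

The normalizations, and the $l=3$ amplitudes, follow from the Newtonian field of the companion:

$$|A_{lm}|^2=\frac{m_2^2}{r^{2l+2}}\frac{4\pi}{2l+1}\frac{(l+2)!\,(l-m)!}{(l-2)!\,(l+m)!}P_l^m(0)^2 .$$

The $|m|=2$ and $|m|=1$ parts of $Q_{ab}$ have squared norms $9q_2^2/2$ and $18q_1^2$. Thus $|\hat A_{22}|^2=36\pi Z_2^2/5$ and $|\hat A_{21}|^2=144\pi Z_1^2/5$. The mode $(3,2)$ and all modes with $l\ge4$ contribute at relative order $v^6$ or higher. With $\hat Z_m=Z_m/(Y\Omega^2)$, Eq. (7) becomes

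$$T=z_1\Big\{\sum_{m=1}^2\hat Z_m^2\big[P_m-Xv^3(1-\eta v^2)N_m\big]+X^2v^4P_3\Big\}+O(v^6),\tag{10}$$

$$P_3=-\frac58\Big(\frac{\mathcal R_{33}}{252}+\frac{\mathcal R_{31}}{1260}\Big)_{\omega=0}=\chi\Big(\frac27+\frac{617}{252}\chi^2+\frac{113}{42}\chi^4\Big).\tag{11}$$

## IV. Construction of the tidal amplitudes

### A. A worldline in the Kerr field of the companion

In the Kerr geometry of hole 2,

$$Q_{ab}=-3m_2\,\frac{N_{\langle a}N_{b\rangle}}{(N\cdot N)^{5/2}},\qquad N\cdot N=(r_B-ia_2\cos\theta)^2 .$$

The vector $N_a$ represents the self-dual part of the principal tensor $h_{\mu\nu}$. This tensor obeys $\nabla_\sigma h_{\mu\nu}=2g_{\sigma[\mu}\xi_{\nu]}$, where $\xi$ is the stationary Killing vector [21].

Consider an equatorial observer moving tangentially. Let $\mathcal C$ and $\mathcal S$ be the cosh and sinh of its rapidity relative to Carter's frame. Then $N=r_B(\mathcal Cn+i\mathcal S\ell)$, so that $q_2=m_2\mathcal C^2/r_B^3$ and $q_1=m_2\mathcal{CS}/r_B^3$. The components of $\xi$ in this frame have magnitudes

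$$\xi_0=(\sqrt{\Delta_2}\,\mathcal C+a_2\mathcal S)/r_B,\qquad\xi_\lambda=(\sqrt{\Delta_2}\,\mathcal S+a_2\mathcal C)/r_B ,$$

where $\Delta_2=r_B^2-2m_2r_B+a_2^2$.

The equation for $h_{\mu\nu}$ gives $DN_n=\xi_\lambda$, $DN_\ell=i\xi_0$ and $D\sqrt{N\cdot N}=a_2/r_B$. It also shows that $N$ rotates about $\ell$ at the rate $\xi_\lambda/(r_B\mathcal C)$. We insert these in Eq. (9), where $D^2q_2=5m_2/r_B^5$ suffices. The terms proportional to $a_1\xi_\lambda$ cancel in $Z_2$, and to the required order

$$Z_2=\frac{m_2}{r_B^3}\Big[\mathcal C^2+\frac{10a_1a_2}{3r_B^2}+\frac{55a_1^2}{42r_B^2}\Big],\qquad Z_1=\frac{m_2}{r_B^3}\Big[\mathcal{CS}-\frac{a_1}{3r_B}(2\xi_0\mathcal C+\xi_\lambda\mathcal S)\Big].\tag{12}$$

### B. Dependence on the masses

The PN iteration in harmonic coordinates is Poincaré covariant. Once accelerations are eliminated, each order is polynomial in $m_i$, $a_i$ and the velocities. Every term of $Q_{ab}$ contains a factor $m_2$. Logarithms and tails enter beyond relative order $v^5$. Radiation reaction adds a part of relative order $v^5$ that is odd under time reversal. That part is in quadrature with $Z_m$ and does not change $|Z_m|$ at our order.

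On a circular orbit, the equal-time separation is orthogonal to both four-velocities. The two events are therefore also simultaneous, at the same distance $r$, in the instantaneous Lorentz frame of hole 1. It follows that the velocities enter the scalars $Z_m$ only through the relative Minkowskian Lorentz factor $\gamma=\sqrt{1+p^2}$. In terms of the individual Lorentz factors $\gamma_i$,

$$p=\gamma_1\gamma_2\,r\Omega=v\big[1-\big(\tfrac12+\tfrac23\eta\big)v^2-gv^3+O(v^4)\big].\tag{13}$$

A rotation by $\pi$ about $n$ reverses $p$, $a_1$ and $a_2$. Under it $Z_2$ is even and $Z_1$ is odd.

The part of $Z_m$ linear in the masses is the linearized Kerr field of hole 2. It follows from Eq. (12) with $r_B^2=r^2-a_2^2$, $\xi_0=\gamma$ and $\xi_\lambda=p$. These give $r_B\mathcal C=\gamma r-pa_2$ and $r_B\mathcal S=pr-\gamma a_2$.

Put $u_i=m_i/r$ and $b_i=a_i/r$, both of order $v^2$. Listing all allowed monomials, we find

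$$\begin{aligned}\frac{r^3Z_2}{m_2}={}&1+p^2-2\gamma pb_2+\tfrac52b_2^2+\tfrac{10}3b_1b_2+\tfrac{55}{42}b_1^2\\&+\mathcal L_1+p^2\mathcal L_2+\mathcal Q+p(b_1\mathcal L_3+b_2\mathcal L_4)+O(v^6),\\\frac{r^3Z_1}{m_2}={}&\gamma p-(1+2p^2)b_2-\big(\tfrac23+p^2\big)b_1+p\mathcal L_5+b_1\mathcal L_6+b_2\mathcal L_7+O(v^5).\end{aligned}\tag{14}$$

Here the $\mathcal L_j$ are linear forms and $\mathcal Q$ is a quadratic form in $(u_1,u_2)$, all with numerical coefficients.

Now write

$$\hat Z_2=1+e_2v^2+e_3v^3+e_4v^4+e_5v^5,\qquad\hat Z_1=v(1-\beta v+h_2v^2+h_3v^3),$$

and let $c=\mathcal L_1(X,Y)$. Substituting Eqs. (2) and (13) in Eq. (14) gives

$$\begin{aligned}e_2&=4-\eta+c,\qquad e_3=3g-2\alpha_2,\\e_4&=\tfrac13\eta^2-\tfrac43\eta c-\tfrac4{21}\alpha_1^2+\tfrac13\alpha_1\alpha_2+\alpha_2^2+[2],\\e_5&=(13-2\eta+4c)g+\tfrac83\eta\textstyle\sum_iX_i\alpha_i+4\eta\alpha_2+[1]\alpha_1+[1]\alpha_2,\\h_2&=-\tfrac53\eta+[1],\qquad h_3=\tfrac43\eta\beta+[1]\alpha_1+[1]\alpha_2 .\end{aligned}\tag{15}$$

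Each symbol $[j]$ stands for an unknown spin-independent polynomial in $X$ of degree at most $j$. The limits $X=0$ and $X=1$ thus fix everything except one number in $e_4$. Because Eq. (14) is polynomial in $m_i$ and $a_i$ separately, we may take these limits at fixed $\alpha_i$.

### C. Fixing the constants

At $X=0$, hole 1 is a spinning test body and Eq. (12) applies. We use the circular Kerr geodesic, together with the spin-induced shift of its radius given in Appendix B. To linear order in the spins,

$$\begin{gathered}m_2/r_B=v^2\big[1+\big(\alpha_1+\tfrac23\alpha_2\big)v^3\big],\\\mathcal S^2=v^2-2\alpha_2v^3+3v^4-\big(2\alpha_1+\tfrac{22}3\alpha_2\big)v^5,\\\mathcal{CS}=v\big[1-\alpha_2v+2v^2-\big(\alpha_1+\tfrac{11}3\alpha_2\big)v^3\big].\end{gathered}\tag{16}$$

This gives the first row of Table I. The second row, except for $e_4$, is derived in Appendices A and B.

**Table I.** Endpoint values. A superscript $(i)$ denotes the coefficient of $\alpha_i$, and $(0)$ the spin-independent part.

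| | $e_2$ | $e_4^{(0)}$ | $e_5^{(1)}$ | $e_5^{(2)}$ | $h_2$ | $h_3^{(1)}$ | $h_3^{(2)}$ |
|---|---|---|---|---|---|---|---|
| $X=0$ | $1$ | $3$ | $1$ | $-16/3$ | $2$ | $5/3$ | $-5/3$ |
| $X=1$ | $3/2$ | $1403/168$ | $40/9$ | $2/3$ | $8/3$ | $-1$ | $-1$ |

For $e_4^{(0)}$ we use two published numbers. First, the test-mass flux of Ref. [2] has

$$-\tfrac14T_4\big|_{X=1}=-\tfrac{43}7\chi-\tfrac{4651}{336}\chi^3-\tfrac{17}{56}\chi^5.\tag{17}$$

By Eq. (10), the term linear in $\chi$ requires $2e_4^{(0)}+\frac94+\frac{16}3+\frac27=\frac{172}7$. This gives the entry in the table.

Second, set $y=(m_2\Omega)^{2/3}$. The corrections of order $m_1/m_2$ to the eigenvalues $m_2^2\mathcal E_{nn}$ and $m_2^2\mathcal E_{\ell\ell}$ are [14,22]

$$\delta\lambda_1=2y^3+2y^4-\tfrac{19}4y^5,\qquad\delta\lambda_2=-y^3-\tfrac32y^4-\tfrac{23}8y^5.\tag{18}$$

The $y^5$ coefficient of $m_2^2\,\delta q_2=-(2\delta\lambda_1+\delta\lambda_2)/3$ is $33/8$. Since $m_2^2q_2=Yy^3\hat Z_2$ and $v^2=yY^{-2/3}$, it follows that $de_4^{(0)}/dX=25/8$ at $X=0$.

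Equation (15) now gives $c=-3+X/2$ and

$$\begin{aligned}e_2&=1-\tfrac12X+X^2,\qquad e_3=(3-X)\alpha_1+X\alpha_2,\\e_4&=3+\tfrac{25}8X+\tfrac{53}{28}X^2+\tfrac13X^4-\tfrac4{21}\alpha_1^2+\tfrac13\alpha_1\alpha_2+\alpha_2^2,\\e_5&=\big(1+\tfrac{19}9X+\tfrac{14}3X^2-\tfrac{10}3X^3\big)\alpha_1-\big(\tfrac{16}3-\tfrac{32}3X+8X^2-\tfrac{10}3X^3\big)\alpha_2,\\h_2&=2-X+\tfrac53X^2,\\h_3&=\big(\tfrac53-\tfrac{16}9X-\tfrac89X^2\big)\alpha_1-\big(\tfrac53-2X+\tfrac43X^2\big)\alpha_2.\end{aligned}\tag{19}$$

## V. Modeling the inspiral in the frequency domain

### A. Horizon flux

Inserting Eqs. (4) and (19) in Eq. (10) gives our main result. The flux is Eq. (1) with $T_1=0$ and

$$\boxed{\begin{aligned}T_0={}&P_2,\qquad T_2=\big(\tfrac12+X+\tfrac32X^2\big)P_2+P_1,\\T_3={}&2\big[(3-X)\alpha_1+X\alpha_2\big]P_2-2\beta P_1-XN_2,\\T_4={}&\big(\tfrac{23}8+\tfrac{45}4X+\tfrac{47}{42}X^2+\tfrac{17}6X^3+\tfrac78X^4-\tfrac8{21}\alpha_1^2+\tfrac23\alpha_1\alpha_2+2\alpha_2^2\big)P_2\\&+\big(\tfrac52+\tfrac{17}6X^2+\beta^2\big)P_1+X^2P_3,\\T_5={}&\big[\big(-1+\tfrac{128}9X+\tfrac{26}3X^2-7X^3\big)\alpha_1-\big(\tfrac{26}3-\tfrac{50}3X+\tfrac{32}3X^2-7X^3\big)\alpha_2\big]P_2\\&+\big[\big(\tfrac83-\tfrac{44}9X-\tfrac{10}3X^2\big)\alpha_1-\big(\tfrac{13}3-2X+5X^2\big)\alpha_2\big]P_1\\&-X\big[\tfrac12(1+5X^2)N_2+N_1\big].\end{aligned}}\tag{20}$$

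The functions $P_m$ and $N_m$ are given in Eqs. (8) and (11). These coefficients involve no expansion in the mass ratio or the spins.

### B. Evolution of the masses and spins

The induced quadrupole is $O(v^{10})$ relative to the orbital one, so only its leading, static form could affect other quantities at 5PN order. For a Kerr hole the static response is purely dissipative [16,23]. The bulge lies at $45^\circ$ to $n$, exerts no radial force, and radiates in quadrature with the orbit. Hence $F$, the luminosity $\mathcal F^\infty$ and the modulus of the strain mode $h_{22}$ keep their point-particle forms through relative order $v^{10}$, evaluated at the current masses and spins.

The radiation obeys $\dot E=\Omega\dot J$, where $J=L+S_1+S_2$. The first law then gives $\sum_i[z_i\dot m_i-(\Omega-\Omega_i)\dot S_i]=0$. The absorption coefficients of the two bodies can be varied independently in the worldline theory, so each term vanishes separately. Thus $\dot m_1=\varpi\dot S_1$, with $\varpi=(\Omega-\Omega_1)/z_1$. Equation (3) gives

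$$\frac\varpi\Omega=1-\eta v^2+Y\alpha_+v^3-\eta\big(\tfrac32-\tfrac\eta3\big)v^4+\eta\big[\big(\tfrac12+\tfrac73X\big)\alpha_1-\big(\tfrac16+\tfrac13X\big)\alpha_2\big]v^5.\tag{21}$$

Since $L=-\partial_\Omega F$, the balance law $\dot J=-\mathcal F^\infty/\Omega$ becomes

$$-\frac{\partial E}{\partial\Omega}\dot\Omega=\mathcal F^\infty+\sum_i\Lambda^{(i)}\mathcal F_i^{\rm H},\qquad\Lambda^{(1)}=1+\frac{\partial L}{\partial S_1}+\varpi\frac{\partial L}{\partial m_1}=z_1\frac{\partial\varpi}{\partial\Omega}.\tag{22}$$

From here on, masses and spins denote their values at $v\to0$. Define

$$\hat{\mathcal F}=\frac{5\mathcal F^\infty}{32\eta^2v^{10}},\qquad\hat t=-\frac{\partial_vE}{M\eta v\,\hat{\mathcal F}},\qquad V=\hat t\,T=\sum_nV_nv^n .$$

Without absorption, $dt/d\Omega=(5M^2/96\eta)\,v^{-11}\hat t$. Integrating Eqs. (1) and (21) over the inspiral gives the drifts $\delta S_1=-\frac14X^3\eta M^2I_S$ and $\delta m_1=-\frac14X^3\eta MI_m$, where

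$$\begin{aligned}I_S&=\tfrac14V_0v^4+\tfrac16V_2v^6+\tfrac17V_3v^7,\\I_m&=\tfrac17V_0v^7+\tfrac19(V_2-\eta V_0)v^9+\tfrac1{10}(V_3+Y\alpha_+V_0)v^{10}.\end{aligned}\tag{23}$$

### C. Inspiral phase

The drifts act through the sensitivities of the point-particle (PP) evolution,

$$\sigma=\frac{\partial\ln\hat t}{\partial\alpha_1}=O(v^3),\qquad\mu=M\frac{\partial}{\partial m_1}\ln\Big(\frac{dt}{d\Omega}\Big)_{\rm PP}\bigg|_{\Omega,S_i}.\tag{24}$$

The series $\hat{\mathcal F}$, $\Lambda\equiv\Lambda^{(1)}$, $\sigma$ and $\mu$ are listed in Appendix C. Expanding Eq. (22) gives $dt/d\Omega=(dt/d\Omega)_{\rm PP}(1+\Xi)$, with

$$\Xi=\Big\{\frac{X^3}4\Big[\frac{v^5\Lambda T}{\hat{\mathcal F}}-Y\sigma I_S-\eta\mu I_m-\frac{X\eta}{16}(1+9\chi^2)P_2v^9\Big]+(1\leftrightarrow2)\Big\}+c_5^2v^{10}+O(v^{11}),\tag{25}$$

where $c_5=\frac14\sum_iX_i^3\chi_i(1+3\chi_i^2)$.

Two terms in Eq. (25) are quadratic in the absorption and have no counterpart at lower order. The $v^9$ term arises because the spin drift $\delta\chi=-X\eta P_2v^4/16$ changes the leading horizon flux itself. The $c_5^2$ term comes from inverting the total flux.

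Define the coefficients $c_n$ by $\hat t\,\Xi=\sum_nc_nv^n$. In the stationary-phase approximation the phase of the $(2,2)$ mode obeys $d^2\Psi/d\Omega^2=2\,dt/d\Omega$. With $v=(\pi Mf)^{1/3}$, and up to shifts of the coalescence time and phase,

$$\Psi_{\rm TH}=\frac3{128\eta}\Big[-\frac{40}3c_5\ln v-20c_7v^2+\frac{40}3c_8v^3\ln v+10c_9v^4+4c_{10}v^5\Big].\tag{26}$$

For example, initially nonspinning holes have $c_5=c_7=c_9=0$, $c_8=-\sum_iX_i^4$, and

$$c_{10}=-\sum_iX_i^4\Big(\frac{4309}{840}+\frac{883}{140}X_i-\frac{53}{35}X_i^2\Big).$$

This includes the spin-orbit effect of the spin that the holes acquire.

### D. Inspiral amplitude

The stationary-phase amplitude is proportional to $|h_{22}|\sqrt{dt/d\Omega}$. Therefore

$$\frac{\tilde A_{\rm PP}+\tilde A_{\rm TH}}{\tilde A_{\rm PP}}=\sqrt{1+\Xi}\;\Big[1+\sum_i\big(\delta m_i\,\partial_{m_i}+\delta S_i\,\partial_{S_i}\big)\ln|h_{22}|\Big]+O(v^{11}).\tag{27}$$

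The derivatives are taken at fixed $\Omega$. Since $\delta S_i=O(v^4)$, only the 3PN point-particle mode is needed, and it is given in Ref. [24].

## VI. Validation

**Self-force limit.** Set $a_1=0$ and expand Eq. (19) to first order in $m_1/m_2$. The corrections are

$$\begin{aligned}m_2^2\,\delta q_2&=-y^3-\tfrac56y^4+\tfrac{33}8y^5+\chi_2\big(y^{9/2}+\tfrac{112}9y^{11/2}\big)-\tfrac53\chi_2^2y^5,\\-3m_2^2\,\delta q_1&=2y^{7/2}+3y^{9/2}-\chi_2\big(4y^4+\tfrac{28}3y^5\big).\end{aligned}\tag{28}$$

Only the coefficient $33/8$ was an input. Bini and Geralico [25] computed these quantities in Kerr spacetime by metric reconstruction. Their magnetic eigenvalue agrees with the second line. Their spin terms to be added to Eq. (18) are

$$\delta\lambda_1\ni-\chi_2\big(4y^{9/2}+\tfrac{95}3y^{11/2}\big)+5\chi_2^2y^5,\qquad\delta\lambda_2\ni\chi_2\big(5y^{9/2}+26y^{11/2}\big)-5\chi_2^2y^5,$$

and these reproduce the first line. (Our copy of their Eq. (3.13) reads $95/9$. The partial sum $-0.0002942847$ in their Table I requires $95/3$.)

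All nine predicted coefficients therefore agree. The values $112/9$ and $28/3$ test the mass dependence at the order that enters $T_5$.

**Test-mass limit.** At $X=1$ and $\alpha_2=0$, Eq. (20) gives

$$-\tfrac14T_3=2P_2B_2+\tfrac\kappa2(1+13\chi^2+6\chi^4)+\tfrac12+\tfrac{35}6\chi^2-\tfrac14\chi^4,$$

in agreement with Refs. [2,8]. It also reproduces the $\chi^3$ and $\chi^5$ terms of Eq. (17), which were not used. These two terms test the hexadecapole mixing and the octupolar response.

## VII. Model comparison

The amplitude correction of Ref. [1] begins, relative to the Newtonian amplitude, with

$$4c_5\Big[\tfrac18v^5+\big(\tfrac{1079}{1792}+\tfrac{103}{192}\eta\big)v^7\Big].$$

Equation (27) reduces to this if we set $T_2=0$ and $\Lambda=1$, omit the drifts, and use the Newtonian $h_{22}$. Our amplitude thus completes that expression at 3.5PN order, besides extending it to 5PN order.

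To show the size of the new terms, take equal masses and $\chi_1=\chi_2=0.8$. Equation (20) becomes

$$T/T_0\simeq1+1.55v^2-9.16v^3+10.46v^4-12.20v^5 .$$

The inspiral region of Ref. [1] ends at $Mf=0.018$, where $v\simeq0.384$. There the 4PN truncation gives $0.71$ and the 5PN series gives $0.84$.

The new phase terms for this binary are about $4.7v^4-7.5v^5$. At the same frequency they contribute $+0.10$ rad and $-0.06$ rad, before any optimization over time and phase shifts. The alternating terms decrease slowly, so the error of the truncated series there should not be assumed small.

## VIII. Discussion and future work

We have extended the horizon flux of aligned-spin binary black holes from 4PN to 5PN order at arbitrary mass ratio. We have also obtained the evolution of the masses and spins, and the TH phase and amplitude, at the corresponding orders.

The results have three limitations:

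- They give only the absorption-dependent part of the waveform. The point-particle baseline must come from elsewhere, for example from an effective-one-body model as in Ref. [1].
- We have built no hybrids and computed no mismatches, so we make no claim about agreement with NR.
- The self-force checks cover the nonspinning and companion-spin terms. The $\alpha_1$ terms of $T_5$ follow from the same argument, but we have not tested them independently at intermediate mass ratios.

The new phase terms scale as $f^{4/3}$ and $f^{5/3}$, like two of the fitted terms of `IMRPhenomD_Horizon`. They should therefore be added to the inspiral input before hybridization, and the model then refitted. Going to 5.5PN order will require the nonlinear tidal response and the response at second order in frequency.

## Appendix A: Test mass around a Kerr hole

Here $X=1$, $a_2=0$ and $l=2$. We keep terms linear in $a=M\chi$ through $v^5$, and spin-independent terms through $v^3$.

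By reciprocity [26], $A_{2m}$ is proportional to the complex conjugate of $h_{\mu\nu}u^\mu u^\nu/u^t$. Here $u^\mu$ is the four-velocity of the particle, and $h_{\mu\nu}$ is the radiation-gauge metric generated by the decaying $s=-2$ mode.

The term $\omega^2$ must now be kept in the potential, because $\omega\rho=O(v)$ at the orbit:

$$\rho^2U=-6-4i\omega\rho+\omega^2\rho^2+\frac{am}\rho\big(-4i+\tfrac43\omega\rho-4M\omega\big).$$

Substitution verifies the solution

$$R=\frac{e^{-i\omega\rho}}\rho\Big[1+\tfrac29am\omega+\frac{2am}{3\rho}(i+M\omega)\Big].\tag{A1}$$

Its normalization follows from Eq. (6), which preserves Wronskians. Applied to $y_0=\rho^{-2}(1+2iam/3\rho)$, that map makes the coefficient of $\rho^{-2}$ in $y$ equal to $1+\frac89am\omega$, as in Eq. (A1).

The angular function is ${}_{-2}Y_{2m}[1+\frac23a\omega(\cos\theta-m/3)]$. At the equator its correction cancels the term $\frac29am\omega$ in Eq. (A1). Acting on it there with the operators $\mathscr L_s=\partial_\theta-m\csc\theta+a\omega\sin\theta+s\cot\theta$ gives the factors $\mathscr L_2\to-j$ and $\mathscr L_1\mathscr L_2\to j^2-4$, where $j=2m-a\omega/3$.

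Contracting the radiation-gauge metric with $u^\mu u^\nu$ then gives $h_{\mu\nu}u^\mu u^\nu\propto H_mR/\rho^2$, where

$$H_m=\mathcal C^2\Big(j^2-4+\frac{2iaj}{r_B}\Big)-2ij\,\mathcal{CS}\Big(d-\frac{2\rho}{r_B}\Big)-\mathcal S^2\Big(d^2+\rho d'-d-\frac{2\rho d}{r_B}\Big),\tag{A2}$$

$$d=\rho\Big[\frac{R'}R-i\frac{(r_B^2+a^2)\omega-am}\Delta\Big]=-1-2i\omega r_B+\frac{am}{3\rho}(i-2M\omega).$$

The orbital quantities are those of Eq. (16), with $m_2\to M$, $\alpha_1\to0$ and $\alpha_2\to\chi$. With $\omega=m\Omega$ we obtain

$$\begin{aligned}\frac{H_2}{12}&=1+2iv-2v^2+\tfrac{4i}3v^3+\chi\big(-\tfrac{4i}3v^2+\tfrac43v^3-\tfrac{8i}3v^4+\tfrac{41}9v^5\big),\\\frac{H_1}{12iv}&=1+iv+\tfrac23v^2-\chi\big(\tfrac23v+\tfrac{4i}3v^2+\tfrac43v^3\big).\end{aligned}$$

As a check, the spin-dependent phase of $H_2R$ vanishes through $v^4$, as time reversal requires. The moduli are

$$\frac{|H_2|}{12}=1-\chi\big(\tfrac43v^3+\tfrac{47}9v^5\big),\qquad\frac{|H_1|}{12v}=1+\tfrac76v^2-\chi\big(\tfrac23v+\tfrac73v^3\big).$$

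The remaining factors are $|R|/(\rho^2u^t)$, the angular function, and the factor $1+am\omega/3$ in $\hat A_{2m}$. Using $1/u^t=(1-\frac32v^2)(1+2\chi v^5)$, their normalized product is

$$\big(1+\tfrac32v^2\big)\Big[1+\chi\big(2+\tfrac{m^2}3\big)v^3+\chi\big(4+\tfrac{2m^2}3\big)v^5\Big].$$

The retained terms are therefore

$$\hat Z_2=1+\tfrac32v^2+\alpha_1\big(2v^3+\tfrac{40}9v^5\big),\qquad\hat Z_1=v\big[1+\tfrac83v^2-\alpha_1\big(\tfrac23v+v^3\big)\big].$$

## Appendix B: Spinning test body around a Schwarzschild hole

Here $X=1$ and $a_1=0$. In this appendix $r$ is the Schwarzschild radius, $u=M/r$ and $f=1-2u$.

The body follows the helical Killing vector $k^\mu$. To linear order in its spin, its Lagrangian is $\mathsf L=-m_2(\zeta-a_2\mathsf w)$. Here $\zeta^2=-k^\mu k_\mu$, and $\mathsf w$ is the rotation rate of the corotating frame relative to a gyroscope. In corotating coordinates, with $g_3$ the determinant of the equatorial metric,

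$$\mathsf w=\frac{\zeta^2(\partial_rk_\phi-\partial_\phi k_r)-k_\phi\partial_r\zeta^2+k_r\partial_\phi\zeta^2}{2\zeta\sqrt{-g_3}}.$$

On the background $\mathsf w=\Omega(1-3u)/\zeta$. Extremizing $\mathsf L$ gives $u=v^2(1+a_2\Omega)$. With the labels exchanged, this is the shift used in Eq. (16).

By reciprocity, $Z_m$ is proportional to the change $\delta\mathsf L$ produced by the decaying $l=2$ mode. The formulas below include the shift of the radius. They are to be evaluated at $u=v^2$ and $\zeta^2=1-3v^2$.

**Even parity, $m=2$.** In Regge–Wheeler gauge write $h_{tt}=fH$, $h_{rr}=H/f$, $h_{\phi\phi}=r^2K$ and $h_{tr}=r\partial_tW$. The vacuum equations are

$$(frW)'=H+K,\qquad\omega^2rW+f(H-K)'+\frac{2MH}{r^2}=0,\qquad rK'+\frac{1-3u}fK=H+3W .$$

Their decaying solution is

$$r^3H=1+3u-\tfrac12\omega^2r^2,\qquad r^3K=1+\tfrac52u+\tfrac12\omega^2r^2,\qquad r^3W=-1-\tfrac{23}6u+\tfrac16\omega^2r^2 .$$

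Varying $\mathsf L$ gives

$$\delta\mathsf L=\frac{m_2}{2\zeta}\Big\{(1-a_2\Omega)(fH+r^2\Omega^2K)+a_2\Omega\zeta^2\big[(rK)'-4W\big]\Big\}.$$

Hence $\hat Z_2=1+\frac32v^2+\alpha_2(v^3+\frac23v^5)$, with the spin-independent $v^4$ term omitted.

**Odd parity, $m=1$.** At the equator write $h_{t\phi}=h_0$ and $h_{r\phi}=\partial_t(r\Phi/f)$, where $h_0=f(r\Phi)'$. The decaying Regge–Wheeler function is $\Phi=-r^{-2}(1+\frac53u+\frac16\omega^2r^2)$, so $r^2h_0=1+\frac43u-\frac16\omega^2r^2$. Then

$$\delta\mathsf L=\frac{m_2}{2\zeta}\Big\{2\Omega h_0(1-a_2\Omega)+a_2\zeta^2\Big(\frac{h_0'}r-\frac{\Omega^2\Phi}f\Big)\Big\},$$

which gives $\hat Z_1=v[1+\frac83v^2-\alpha_2(v+v^3)]$.

## Appendix C: Post-Newtonian coefficients

The luminosity is [17]

$$\begin{aligned}\hat{\mathcal F}={}&1-\big(\tfrac{1247}{336}+\tfrac{35}{12}\eta\big)v^2+\Big[4\pi-\sum_i\big(\tfrac54+\tfrac32X_i\big)\alpha_i\Big]v^3\\&+\Big[-\tfrac{44711}{9072}+\tfrac{9271}{504}\eta+\tfrac{65}{18}\eta^2+2\alpha_+^2+\tfrac1{16}(\alpha_1-\alpha_2)^2\Big]v^4\\&+\Big\{-\big(\tfrac{8191}{672}+\tfrac{583}{24}\eta\big)\pi+\sum_i\big[-\tfrac{13}{16}-\tfrac{23}8X_i+\eta\big(\tfrac{43}4+\tfrac{157}{18}X_i\big)\big]\alpha_i\Big\}v^5 .\end{aligned}$$

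With Eq. (3), this fixes $\hat t$ through $v^5$. The spin part of its $v^6$ coefficient is $-1/20$ times that of the 3PN `TaylorF2` coefficient in Appendix A of Ref. [1]. It equals

$$\sum_i\Big[-\pi\big(\tfrac{149}6+13X_i\big)\alpha_i+\big(\tfrac{329}{128}-\tfrac{319}{16}X_i+\tfrac{613}{144}X_i^2\big)\alpha_i^2\Big]-\big(\tfrac{6535}{448}+\tfrac{1115}{72}\eta\big)\alpha_1\alpha_2 .$$

The derivatives in Eqs. (22) and (24) are then

$$\begin{aligned}\Lambda={}&1-\big(\tfrac32-\tfrac13X-\tfrac76X^2\big)v^2+2Y\alpha_+v^3-\big(\tfrac98+\tfrac12X+\tfrac{17}{36}X^2-\tfrac{35}{18}X^3-\tfrac{11}{72}X^4\big)v^4\\&-Y\big[\big(3-\tfrac{16}3X-\tfrac{41}9X^2\big)\alpha_1+\big(1-\tfrac{17}9X+\tfrac{11}9X^2\big)\alpha_2\big]v^5,\\[4pt]\sigma={}&\big(\tfrac{25}4+\tfrac{19}6X\big)v^3-\tfrac18(81\alpha_1+79\alpha_2)v^4+\big[\tfrac{31519}{1344}+\tfrac{6371}{224}X-\eta\big(\tfrac{287}{16}+\tfrac{107}{24}X\big)\big]v^5\\&+\big[\tfrac\pi6(1-2X)-\big(\tfrac{10333}{896}+\tfrac{4955}{96}X+\tfrac{8455}{288}X^2\big)\alpha_1-\big(\tfrac{138713}{2688}-\tfrac{473}{288}\eta\big)\alpha_2\big]v^6,\\[4pt]\mu={}&\tfrac13-\tfrac1X+\big(\tfrac{743}{504}+\tfrac{11}4Y-\tfrac{11}3\eta\big)v^2-\big(4\pi+\tfrac{25}4\chi_1+\tfrac{19}6\textstyle\sum_iX_i\alpha_i\big)v^3 .\end{aligned}$$
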